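\documentclass[11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{\mathbb{C}}
\newcommand\h{\mathbb{H}}
\newcommand\A{\mathcal{A}}
\newcommand\DD{\mathcal{D}}
\newcommand\FF{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Operator-Valued Loewner Chains \\ without Moments or Bounded Variation}
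\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jekel proved that the Loewner equation parametrizes the chordal Loewner chains over a unital $C^*$-algebra $\A$ whose laws have bounded support, mean zero, and Lipschitz variance. We remove all three assumptions. The integral form of the equation gives a homeomorphism between all norm-continuous chordal evolution families of the matricial upper half-plane and all continuous increasing families of matricial Pick functions.

We then find the modulus of continuity at which the equation $\partial_t F_t(z) = DF_t(z)[V_t(z)]$ itself breaks down. After centering, it holds in the Riemann--Stieltjes sense for the modulus $o(1/\log(1/\delta))$, with no moment assumption, and it defines a bijection under a Dini condition. It fails for a mean-zero chain of bounded support whose variance has modulus $O(1/\log(1/\delta))$.
\end{abstract}

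\maketitle

\section{Introduction}

\subsection{Chordal Loewner Chains}

A chordal Loewner chain describes a shrinking family of domains in the upper half-plane through their Riemann maps $F_t$, normalized at $\infty$. When $F_t(z) = z - t/z + o(1/z)$, such chains correspond to vector fields $V_t$ through the equation $\partial_t F_t = F_t' V_t$ \cite{Bauer}. The maps $F_t$ are reciprocal Cauchy transforms, and the chains describe processes with monotone independent increments \cite{Schleissinger,FHS}.

Hasebe, Hotta, and Murayama \cite[\S 1.6]{HHM}, following the radial case in \cite{HH}, extended the scalar correspondence to all continuous chains of reciprocal Cauchy transforms. They replaced the differential equation by an integral equation, and showed that chains and their generators correspond homeomorphically. Their method uses an intrinsic change of time.

\subsection{The Operator-Valued Setting}

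Jekel \cite{Jekel} defined Loewner chains on the matricial upper half-plane over a unital $C^*$-algebra $\A$. The case of semigroups had been treated by Anshelevich and Williams \cite{AW2016}. Jekel's main theorem \cite[Theorems 5.10 and 5.13]{Jekel} states that
\begin{equation} \label{eq:intro}
\partial_t F_t(z) = DF_t(z)[V_t(z)],
\end{equation}
read distributionally, matches Herglotz vector fields with the chains whose laws have bounded support, mean zero, and Lipschitz variance. Unbounded laws are explicitly left aside there, and the regularity of the variance is a technical assumption. Loewner theory on other Banach spaces, as in \cite{GHKK}, uses reflexivity, which fails for infinite-dimensional $\A$.

There are two obstacles to carrying over the scalar method. A continuous increasing $\A$-valued function can have infinite variation, and then no change of time makes it absolutely continuous. Moreover, matricial Pick functions with the right asymptotics need not be Cauchy transforms \cite{PTD}, and their integral representations are not unique \cite{PPT}.

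\subsection{Main Results}

We consider families $F_{s,t}$ of fully matricial self-maps of the upper half-plane such that
\[
\im F_{s,t}(z) \geq \im z, \qquad F_{s,u} = F_{s,t} \circ F_{t,u}, \qquad \norm{F_{s,t}(i) - i} \to 0 \text{ as } t - s \to 0,
\]
and we write $F_t = F_{0,t}$. The role of $\int_0^t V_r\,dr$ is played by a \emph{generator}. This is a family of fully matricial functions $\Phi_t$ such that $\Phi_0 = 0$, $\im \Phi_t$ increases with $t$, and $\Phi_t(i)$ is continuous.

{\bf The Loewner Correspondence:} Theorem \ref{thm:main} shows that
\[
F_{s,t}(z) = z + \int_s^t \Phi(F_{r,t}(z),dr)
\]
defines a homeomorphism between all such families and all generators. It contains Jekel's correspondence, and for $\A = \C$ it contains that of \cite{HHM}. Proposition \ref{prop:tight} and Theorem \ref{thm:bounded} identify the generators of chains normalized at $\infty$ and of chains with bounded support. The latter theorem covers every Loewner chain in the sense of \cite{Jekel}.

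{\bf The Differential Equation:} Theorem \ref{thm:PDE} proves \eqref{eq:intro}, as an identity of Riemann--Stieltjes integrals, for centered families with modulus of continuity $o(1/\log(1/\delta))$. For mean-zero chains of bounded support, the relevant modulus is that of the variance. By Theorem \ref{thm:Dini}, the equation \eqref{eq:intro} itself defines a bijection when the Lipschitz condition is weakened to the Dini condition.

{\bf Sharpness:} Theorem \ref{thm:sharp} gives a mean-zero chain of bounded support, whose variance has modulus $O(1/\log(1/\delta))$, which satisfies \eqref{eq:intro} in this sense for no vector field at all. Thus the hypothesis of Theorem \ref{thm:PDE} is optimal. We do not know whether the Dini condition is needed for the uniqueness in Theorem \ref{thm:Dini}.

The estimates behind the correspondence are in \S \ref{sec:Pick}. We apply Harnack's inequality one state at a time, sum over a partition, and only then take norms, so that the order of $\A$ replaces total variation. In \S \ref{sec:chains} we relate evolution families to Loewner chains. The three groups of results above are proved in \S \ref{sec:integral}, \S \ref{sec:PDE}, and \S \ref{sec:sharp}.

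\section{Matricial Pick Functions} \label{sec:Pick}

\subsection{Definitions and Estimates}

Let $\A$ be a unital $C^*$-algebra. The half-plane $\h(\A)$ consists of the $z \in M_n(\A)$, $n \geq 1$, for which $\im z$ is positive and invertible. A function on it is \emph{fully matricial} if it respects direct sums and scalar similarities and is uniformly locally bounded \cite[\S 3.4]{Jekel}. Such a function is analytic for each $n$ \cite{KVV}. We omit $n$ from the notation and identify $a \in \A$ with $a \otimes 1_n$.

\begin{definition}
A \emph{Pick function} is a fully matricial function $P$ on $\h(\A)$ with $\im P \geq 0$. Let $\FF$ be the set of maps $\id + P$ with $P$ a Pick function; it is closed under composition. We call $P$ and $\id + P$ \emph{tight} if $\norm{P(iy)} = o(y)$ as $y \to +\infty$.
\end{definition}

For $\A = \C$, the tight elements of $\FF$ are the reciprocal Cauchy transforms of probability measures. In general, let $G(z) = E[(z - X)^{-1}]$, where $E$ is an $\A$-valued expectation and $X$ is self-adjoint and possibly unbounded. The Schwarz inequality gives $-\im G(z) \geq G(z)^*(\im z) G(z)$. So the reciprocal of $G$, whenever it is defined, belongs to $\FF$.

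\begin{notation}
For $R \geq 2$ and $y > 0$, put
\[
\DD_R = \{z : \norm{z} \leq R,\ \im z \geq 1/R\}, \qquad B_y = \{z : \norm{z - iy} \leq y/2\},
\]
where $z$ ranges over matrices of all sizes. Points in the same formula have the same size $n$, and $\phi$ denotes an arbitrary state on $M_n(\A)$. Recall that $\norm{x} \leq 2 \sup_\phi |\phi(x)|$.
\end{notation}

\begin{lemma} \label{lem:Harnack}
Let $c_R = 2Re^{4R^2}$. For a Pick function $P$ and $z, z', w \in \DD_R$,
\begin{align*}
\phi(\im P(z)) &\leq c_R\, \phi(\im P(w)), \\
|\phi(DP(z)[e])| &\leq c_R \norm{e}\, \phi(\im P(w)), \\
|\phi(P(z) - P(z'))| &\leq c_R \norm{z - z'}\, \phi(\im P(w)).
\end{align*}
In particular, $\norm{P(z)} \leq (1 + 4Rc_R) \norm{P(w)}$.
\end{lemma}

\begin{proof}
If $\norm{e} = 1$, then $\zeta \mapsto \phi(P(z + \zeta e))$ is analytic with nonnegative imaginary part for $|\zeta| < 1/R$. Carath{\'e}odory's inequality gives $|\phi(DP(z)[e])| \leq 2R\, \phi(\im P(z))$. For each $n$, the set $\DD_R$ is convex with diameter at most $2R$. Gr{\"o}nwall's inequality along a segment therefore gives $\phi(\im P(z)) \leq e^{4R^2} \phi(\im P(w))$. The claims follow.
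\end{proof}

By this lemma, Pick functions are bounded on each $\DD_R$. A limit of Pick functions which is uniform on each $\DD_R$ is thus a Pick function. Summing the third inequality before taking the supremum over $\phi$, we obtain
\begin{equation} \label{eq:sum}
\norm[\Big]{\sum_j \bigl(P_j(z_j) - P_j(z_j')\bigr)} \leq 2c_R \max_j \norm{z_j - z_j'} \, \norm[\Big]{\sum_j \im P_j(i)}
\end{equation}
for Pick functions $P_j$ and $z_j, z_j' \in \DD_R$. The same bound holds for $\sum_j DP_j(z_j)[e_j]$, with $\norm{e_j}$ in place of $\norm{z_j - z_j'}$.

\begin{lemma} \label{lem:infinity}
Let $P$ be a Pick function and $m(y) = \norm{\im P(iy)}/y$.
\begin{enumerate}[(1)]
\item On $B_y$, the function $P$ is $2c_2 m(y)$-Lipschitz and $c_2^{-1} \im P(iy) \leq \im P \leq c_2 \im P(iy)$.
\item The function $m$ is non-increasing, and $\norm{P(iy')} \leq \norm{P(iy)} + 2\int_y^{y'} m$ for $y' \geq y$.
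\end{enumerate}
Hence $P$ is tight if and only if $m(y) \to 0$. Also, $\norm{P(iy)} \leq \epsilon y$ implies $\norm{P(iy')} \leq 2\epsilon y'$ for all $y' \geq y$.
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:Harnack} to $z \mapsto P(yz)$ on $B_1 \subseteq \DD_2$. For (2), let $f = \phi \circ P$ on the scalar half-plane. By the Nevanlinna representation, $\im f(iy)/y$ is non-increasing and dominates $|f'(iy)|$.
\end{proof}

\subsection{Generators and Integration}

Fix $T > 0$. We write closed subintervals of $[0,T]$ as $I = [I^-,I^+]$, with length $|I|$. A partition $\Delta$ is viewed as a finite set of intervals, and $|\Delta|$ is its mesh. If $k_t$ is a function of time, then $k_I = k_{I^+} - k_{I^-}$.

\begin{definition}
A \emph{generator} is a family $(\Phi_t)_{t \in [0,T]}$ such that $\Phi_0 = 0$, each increment $\Phi_I$ is a Pick function, and $t \mapsto \Phi_t(i)$ is norm-continuous. We put
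\[
h_t = \im \Phi_t(i), \qquad \omega_\Phi(\delta) = \sup_{|I| \leq \delta} \norm{\Phi_I(i)}.
\]
\end{definition}

\begin{lemma} \label{lem:integral}
Let $w : J \to \DD_R$ be continuous. For partitions $\Delta$ of $J$ with tags $r_I \in I$, the sums $\sum_{I \in \Delta} \Phi_I(w(r_I))$ converge in norm as $|\Delta| \to 0$. Denote the limit by $\int_J \Phi(w(r),dr)$. Each sum differs from it by at most $2c_R \norm{h_J}$ times the largest oscillation of $w$ on an interval of $\Delta$. For a second such path $w'$,
\begin{equation} \label{eq:intLip}
\Bigl| \phi\Bigl( \int_J \Phi(w(r),dr) - \int_J \Phi(w'(r),dr) \Bigr) \Bigr| \leq c_R \norm{w - w'}_\infty\, \phi(h_J).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi_I$ is additive in $I$, \eqref{eq:sum} bounds the difference between a sum and any sum over a refinement by the stated quantity. So the sums form a Cauchy net. Inequality \eqref{eq:intLip} holds for the sums by Lemma \ref{lem:Harnack}.
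\end{proof}

\section{Chordal Loewner Chains} \label{sec:chains}

\subsection{Evolution Families}

\begin{definition}
A (chordal) \emph{evolution family} consists of maps $F_{s,t} = \id + P_{s,t} \in \FF$, for $0 \leq s \leq t \leq T$, such that $F_{s,u} = F_{s,t} \circ F_{t,u}$ and
\[
\omega_F(\delta) := \sup_{t - s \leq \delta} \norm{P_{s,t}(i)} \to 0 \quad \text{as } \delta \to 0.
\]
We write $F_t = F_{0,t}$ and $P_I = P_{I^-,I^+}$.
\end{definition}

Lemma \ref{lem:Harnack} shows that $F_{t,t} = \id$. From now on, $C$ and $R'$ denote constants depending only on $R$, $T$, and a majorant, tending to zero, of the modulus of the given evolution family or generator. They may change from line to line.

\begin{observation} \label{obs:apriori}
For $z \in \DD_R$, we have $\norm{P_I(z)} \leq C\omega_F(|I|)$ and $F_{s,t}(z) \in \DD_{R'}$, and $F_{s,t}(z)$ is continuous in $s$ and in $t$. If $\Delta$ is a partition of $J = [s,t]$, then
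\begin{equation} \label{eq:telescope}
P_J(z) = \sum_{I \in \Delta} P_I(F_{I^+,t}(z)), \qquad \sum_{I \in \Delta} \im P_I(i) \leq C \im P_J(i) \leq C.
\end{equation}
\end{observation}

\begin{proof}
The first bound is Lemma \ref{lem:Harnack}. The second follows by writing $F_{s,t}$ as a composition of boundedly many maps over short intervals, none of which decreases the imaginary part. Continuity follows from the composition law, as the maps are uniformly Lipschitz on $\DD_{R'}$. The identity in \eqref{eq:telescope} is a telescoping sum. To get the inequality, take imaginary parts at $z = i$ and apply Lemma \ref{lem:Harnack} on $\DD_{R'}$.
\end{proof}

The next proof is that of \cite[Proposition 4.6]{Jekel}, with Lemma \ref{lem:Harnack} replacing the variance estimates.

\begin{proposition} \label{prop:univalent}
Each $F_{s,t}$ is biholomorphic onto its image, and $\norm{DF_{s,t}(z)^{-1}} \leq C$ for $z \in \DD_R$.
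\end{proposition}

\begin{proof}
If $I$ is short, then $\norm{DP_I} \leq 1/2$ on $\DD_{R'}$. Cut $[s,t]$ into $N \leq C$ short intervals. Then on $\DD_R$ we have $\norm{F_{s,t}(z) - F_{s,t}(z')} \geq 2^{-N}\norm{z - z'}$ and $\norm{DF_{s,t}(z)^{-1}} \leq 2^N$. Now use the inverse function theorem.
\end{proof}

\subsection{Chains Normalized at Infinity}

\begin{definition}
A \emph{Loewner chain} is a family of tight maps $F_t \in \FF$ such that $F_0 = \id$, the function $t \mapsto F_t(iy)$ is continuous for each $y > 0$, and for $s \leq t$ there is a $G \in \FF$ with $F_t = F_s \circ G$.
\end{definition}

\begin{proposition} \label{prop:chain}
For a Loewner chain, the maps $G = F_{s,t}$ are unique and form an evolution family. Thus Loewner chains are equivalent to evolution families in which every $F_t$ is tight.
\end{proposition}

\begin{proof}
Put $P_t = F_t - \id$ and $\epsilon = 1/(16c_2)$. For each $t$ there is a $y$ with $\norm{P_t(iy)} < \epsilon y/2$, and this persists for nearby times. By Lemma \ref{lem:infinity} and compactness, there is a $y_0$ such that $\norm{P_t(iy)} \leq \epsilon y$ for all $t$ and all $y \geq y_0$. For these $y$, every $P_t$ is $\frac12$-Lipschitz on $B_y$.

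Let $F_t = F_s \circ G$. If $y \geq y_0$ and $G(iy) \in B_y$, then
\[
G(iy) - iy = F_t(iy) - F_s(iy) - \bigl(P_s(G(iy)) - P_s(iy)\bigr)
\]
implies
\begin{equation} \label{eq:chain}
\norm{G(iy) - iy} \leq 2\norm{F_t(iy) - F_s(iy)} \leq y/4.
\end{equation}
Since $\im G \leq \im F_t$, the map $G$ is tight, so $G(iy) \in B_y$ for large $y$. By connectedness, \eqref{eq:chain} holds for all $y \geq y_0$.

For each $n$, then, $G$ maps a neighborhood of $iy_0$ into $B_{y_0}$, where $F_s$ is injective. So $G$ is unique by analytic continuation, and the composition law follows. Finally, \eqref{eq:chain} at $y_0$ and Lemma \ref{lem:Harnack} give $\omega_F(\delta) \to 0$. The converse follows from Observation \ref{obs:apriori}.
\end{proof}

\section{The Loewner Integral Equation} \label{sec:integral}

\subsection{The Correspondence}

The form of the equation below comes from \cite{HH,HHM}. We construct the generator by refining partitions, in the manner of Young \cite{Young}, and the evolution family by Euler's method. Product formulas were applied to monotone convolution in \cite{AW2014}. For a generator $\Phi$ and a partition $\Delta = \{I_1,\dots,I_m\}$, listed from left to right, put
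\[
E_\Delta = (\id + \Phi_{I_1}) \circ \dots \circ (\id + \Phi_{I_m}) \in \FF.
\]

\begin{theorem} \label{thm:main}
Let $\A$ be a unital $C^*$-algebra.
\begin{enumerate}[(1)]
\item The equation
\begin{equation} \label{eq:LIE}
F_{s,t}(z) = z + \int_s^t \Phi(F_{r,t}(z),dr), \qquad s \leq t,\ z \in \h(\A),
\end{equation}
defines a bijection between evolution families and generators.
\item As $|\Delta| \to 0$ through partitions of $[s,t]$, we have $\sum_{I \in \Delta} P_I \to \Phi_t - \Phi_s$ and $E_\Delta \to F_{s,t}$ uniformly on each $\DD_R$.
\item The bijection is a homeomorphism for the topologies of uniform convergence in the time variables and in $z \in \DD_R$, for every $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $z \in \DD_R$ and $\Delta$ is a partition of $J = [s,t]$.

{\bf Step 1:} We construct the generator of an evolution family. By Observation \ref{obs:apriori} and Lemma \ref{lem:Harnack},
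\begin{equation} \label{eq:sewing}
\Bigl| \phi\Bigl( P_J(z) - \sum_{I \in \Delta} P_I(z) \Bigr) \Bigr| \leq C\omega_F(|J|) \sum_{I \in \Delta} \phi(\im P_I(i)) \leq C \omega_F(|J|)\, \phi(\im P_J(i)).
\end{equation}
Suppose $\Delta'$ refines $\Delta$. Apply \eqref{eq:sewing} to each interval of $\Delta$ and add, using \eqref{eq:telescope} once more. This shows that the sums of the $P_I(z)$ over $\Delta$ and $\Delta'$ differ in norm by at most $C\omega_F(|\Delta|)$. They therefore converge to a Pick function $\Phi_J$, additive in $J$, with
\begin{equation} \label{eq:rate1}
\norm[\Big]{\Phi_J(z) - \sum_{I \in \Delta} P_I(z)} \leq C\omega_F(|\Delta|).
\end{equation}
In the limit, \eqref{eq:sewing} becomes
\begin{equation} \label{eq:local}
|\phi(P_J(z) - \Phi_J(z))| \leq C\omega_F(|J|)\, \phi(\im P_J(i)).
\end{equation}
In particular $\norm{\Phi_J(i)} \leq C\omega_F(|J|)$, so $\Phi_t = \Phi_{[0,t]}$ is a generator. By \eqref{eq:telescope},
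\[
P_J(z) - \sum_{I \in \Delta} \Phi_I(F_{I^+,t}(z)) = \sum_{I \in \Delta} (P_I - \Phi_I)(F_{I^+,t}(z)).
\]
The right side has norm at most $C\omega_F(|\Delta|)$, by \eqref{eq:local} on $\DD_{R'}$ and \eqref{eq:telescope}. This proves \eqref{eq:LIE}.

{\bf Step 2:} The generator is unique. If $\Phi'$ also satisfies \eqref{eq:LIE}, then \eqref{eq:intLip} with the constant path $w' = z$ gives
\[
|\phi(P_I(z) - \Phi'_I(z))| \leq C\omega_F(|I|)\, \phi(\im \Phi_I'(i)).
\]
Summing over $\Delta$ and letting $|\Delta| \to 0$, we get $\Phi_J' = \Phi_J$.

{\bf Step 3:} Now let $\Phi$ be any generator. We first bound $E_\Delta$. Suppose that $(1 + c_2)\omega_\Phi(|J|) \leq 1/2$. Put $z_m = i$ and $z_{j-1} = z_j + \Phi_{I_j}(z_j)$. If $z_j,\dots,z_m \in B_1$, then
\[
z_{j-1} - i = \Phi_{I_j \cup \dots \cup I_m}(i) + \sum_{l \geq j} \bigl(\Phi_{I_l}(z_l) - \Phi_{I_l}(i)\bigr)
\]
has norm at most $(1 + c_2)\omega_\Phi(|J|)$ by \eqref{eq:sum}, so $z_{j-1} \in B_1$. By induction,
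\begin{equation} \label{eq:Euler}
\norm{E_\Delta(i) - i} \leq (1 + c_2)\omega_\Phi(|J|).
\end{equation}
Because $E_\Delta - \id$ is a Pick function, it follows that $\norm{E_\Delta(z) - z} \leq C\omega_\Phi(|J|)$ on $\DD_R$. For arbitrary $J$ and small $|\Delta|$, group the intervals of $\Delta$ into boundedly many short blocks. This gives $E_\Delta(\DD_R) \subseteq \DD_{R'}$.

{\bf Step 4:} For a continuous path $w : J \to \DD_{R'}$, define
\[
e_w(r) = w(r) - z - \int_r^t \Phi(w(u),du).
\]
We claim that
\begin{equation} \label{eq:Gronwall}
\norm{w - w'}_\infty \leq C \norm{e_w - e_{w'}}_\infty.
\end{equation}
Cut $J$ into $N \leq C$ intervals $I$ with $2c_{R'}\norm{h_I} \leq 1/2$. Let $d_j$ be the supremum of $\norm{w - w'}$ on the $j$th interval from the right. By \eqref{eq:intLip},
\[
d_j \leq \norm{e_w - e_{w'}}_\infty + \tfrac12(d_1 + \dots + d_j).
\]
Hence $d_j \leq 2^j \norm{e_w - e_{w'}}_\infty$, as claimed. In particular, at most one evolution family satisfies \eqref{eq:LIE}.

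{\bf Step 5:} Let $w_\Delta(r) = E_{\Delta \cap [r,t]}(z)$, where $\Delta \cap [r,t]$ is the induced partition of $[r,t]$. For $r \in I \in \Delta$,
\[
w_\Delta(r) = w_\Delta(I^+) + \Phi_{[r,I^+]}(w_\Delta(I^+)).
\]
So $w_\Delta$ is continuous, and its oscillation on $I$ is at most $C\omega_\Phi(|\Delta|)$. Moreover, $w_\Delta(r) - z$ is a Riemann sum for $\int_r^t \Phi(w_\Delta(u),du)$. Lemma \ref{lem:integral} gives $\norm{e_{w_\Delta}}_\infty \leq C\omega_\Phi(|\Delta|)$. By \eqref{eq:Gronwall}, $E_\Delta$ converges to some $F_{s,t} \in \FF$, with
\begin{equation} \label{eq:rate2}
\norm{F_{s,t}(z) - E_\Delta(z)} \leq C\omega_\Phi(|\Delta|),
\end{equation}
and the limit satisfies \eqref{eq:LIE}. The composition law follows by concatenating partitions, and $\omega_F(\delta) \to 0$ by \eqref{eq:Euler}. This proves (1) and (2).

{\bf Step 6:} A convergent sequence of generators has a common modulus of continuity, so \eqref{eq:rate2} holds uniformly along it. Take $\Delta$ to be the partition of $J$ into $N$ equal parts. For fixed large $N$, the maps $E_\Delta$ converge along the sequence, uniformly in $J$ and $z \in \DD_R$, because they are $N$-fold compositions of uniformly Lipschitz maps on $\DD_{R'}$. Hence the evolution families converge. The converse follows in the same way from \eqref{eq:rate1}.
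\end{proof}

\subsection{Tightness and Bounded Support}

\begin{proposition} \label{prop:tight}
Under \eqref{eq:LIE}, Loewner chains correspond exactly to generators with $\Phi_T$ tight. In this case, for each $t$ and all large $y$,
\begin{equation} \label{eq:tails}
c_2^{-1} \im \Phi_t(iy) \leq \im P_{0,t}(iy) \leq c_2 \im \Phi_t(iy).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:LIE} and Lemma \ref{lem:infinity} (1), the inequalities hold as soon as $F_{r,t}(iy) \in B_y$ for all $r \leq t$. They transfer tightness in both directions. So it suffices to check this inclusion for large $y$ under either hypothesis.

If $F_t$ is tight, it follows from Lemma \ref{lem:infinity} (2), since $\im P_{r,t} \leq \im P_{0,t}$ and $P_{r,t}(i)$ is bounded. If $\Phi_T$ is tight, the same lemma gives $\sup_I \norm{\Phi_I(iy)} = o(y)$. Now apply \eqref{eq:Euler} to the generator $y^{-1}\Phi_t(yz)$.
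\end{proof}

We recall some facts from \cite[\S 3]{Jekel}. A \emph{generalized law} $\sigma$ is the restriction to $\A\ip{X}$ of a completely positive $\A$-valued map $\widehat{\sigma}$ on a $C^*$-algebra generated by a representation of $\A$ and a self-adjoint $X$. The least possible $\norm{X}$ is $\rad(\sigma)$, and $\rad(\sigma + \sigma') = \max(\rad(\sigma),\rad(\sigma'))$. The Cauchy transform is $G_\sigma(z) = \widehat{\sigma}((z - X)^{-1})$. The function $G_\sigma(\zeta^{-1})$ extends near zero to $\tilde{G}_\sigma(\zeta) = \widehat{\sigma}(\zeta(1 - X\zeta)^{-1})$. If it extends boundedly to $\norm{\zeta} < 1/M$, uniformly in $n$, then $\rad(\sigma) \leq M$.

The reciprocal Cauchy transforms of laws with bounded support are exactly the maps $\id - a - G_\sigma$ with $a = a^*$. Here $a$ is the mean and $\sigma(1)$ is the variance. This class is closed under composition, and means and variances add.

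Call a Loewner chain \emph{bounded} if every $F_{s,t}$ is in this class and the mean and variance of $F_t$ are continuous in $t$. These are the chains of \cite[Definition 4.2 and Lemma 4.3]{Jekel}.

\begin{theorem} \label{thm:bounded}
Under \eqref{eq:LIE}, bounded Loewner chains correspond exactly to the generators $\Phi_t = -a_t - G_{\nu_t}$ such that $a_t = a_t^*$, every increment $\nu_I$ is a generalized law, and $a_t$ and $\nu_t(1)$ are continuous and vanish at $0$. The mean and variance of $F_t$ are $a_t$ and $\nu_t(1)$.
\end{theorem}

\begin{proof}
{\bf Step 1:} For fixed $M$ and $v$, the set of $G_\sigma$ with $\rad(\sigma) \leq M$ and $\sigma(1) = v$ is closed under uniform convergence on the sets $\DD_R$. Indeed, along a convergent sequence the functions $\tilde{G}_\sigma$ are uniformly bounded on smaller balls inside $\norm{\zeta} < 1/M$, and they converge uniformly on an open subset. So they converge on the whole ball \cite[Lemma 2.8]{Jekel}. The moments of $\sigma$ are entries of $\tilde{G}_\sigma$ at nilpotent matrices, so they converge too. Their limits define the required generalized law.

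{\bf Step 2:} For a bounded chain, $P_I = -a_I - G_{\sigma_I}$, and the radii of the $\sigma_I$ have a common bound \cite[Lemma 4.4 and Proposition 3.30]{Jekel}. The generalized law $\sum_{I \in \Delta} \sigma_I$ obeys the same bound and takes the value $\sigma_J(1)$ at $1$. By Step 1 and Theorem \ref{thm:main} (2), $\Phi_J = -a_J - G_{\nu_J}$ with $\nu_J(1) = \sigma_J(1)$.

{\bf Step 3:} Conversely, let $\Phi$ have the stated form. Then $E_\Delta = \id - a_J - G_\sigma$ for some $\sigma$ with $\sigma(1) = \nu_J(1)$. By Step 1, it suffices to bound $\rad(\sigma)$ independently of $\Delta$. Put
\[
M = \rad(\nu_T), \qquad L = 2\sup_t \norm{a_t} + 2\norm{\nu_T(1)}.
\]
For $\norm{\zeta} < 1/(M + L + 1)$, define $d_m = 0$ and
\[
d_{j-1} = d_j - a_{I_j} - \tilde{G}_{\nu_{I_j}}(\zeta_j), \qquad \zeta_j = \zeta(1 + d_j\zeta)^{-1}.
\]
If $\norm{d_l} \leq L$, then $\norm{\zeta_l} \leq 1/(M+1)$, and hence $|\phi(\tilde{G}_{\nu_{I_l}}(\zeta_l))| \leq \phi(\nu_{I_l}(1))$. If this holds for all $l \geq j$, summing gives $\norm{d_{j-1}} \leq L$. By induction, $d_0$ is analytic in $\zeta$ and bounded by $L$. It extends $E_\Delta(\zeta^{-1}) - \zeta^{-1}$, so $\rad(\sigma) \leq M + L + 1$.
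\end{proof}

If $a = 0$ and $\nu_t(1)$ is Lipschitz, then $V = \partial_t \Phi$ is a distributional Herglotz vector field. In that case \eqref{eq:LIE} is the equation from which the chain is built in \cite[Theorem 5.13]{Jekel}, so we recover Jekel's bijection.

\section{The Loewner Differential Equation} \label{sec:PDE}

Let $F$ and $\Phi$ correspond as in Theorem \ref{thm:main}. We read \eqref{eq:intro} as
\begin{equation} \label{eq:PDE}
F_t(z) = z + \int_0^t DF_r(z)[\Phi(z,dr)],
\end{equation}
where the integral is the norm limit of $\sum_{I \in \Delta} DF_{r_I}(z)[\Phi_I(z)]$ as $|\Delta| \to 0$, for arbitrary tags $r_I \in I$. A different linear map now acts on each increment, so \eqref{eq:sum} does not apply. We will dominate these maps by positive kernels and track how the kernels change under bisection.

\subsection{Controls}

\begin{definition}
A \emph{control} for $\Phi$, or for $F$, is a continuous increasing family of self-adjoint elements $k_t \in \A$ such that $|\phi(\Phi_I(i))| \leq \phi(k_I)$ for all $I$ and $\phi$. Its modulus is $\kappa(\delta) = \sup_{|I| \leq \delta} \norm{k_I}$, and we write $\kappa_\ell = \kappa(2^{-\ell})$. It is a \emph{Dini control} if $\sum_\ell \kappa_\ell < \infty$.
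\end{definition}

\begin{remark} \label{rem:centering}
For a bounded chain with mean zero, the variance is a control by Theorem \ref{thm:bounded}. Every evolution family has a control after centering. Indeed, put $\gamma_t = \re \Phi_t(i)$ and $\widehat{F}_{s,t}(z) = F_{s,t}(z - \gamma_t) + \gamma_s$. By \eqref{eq:LIE} and \eqref{eq:intLip} with $w' = i$, we have $|\phi(\widehat{F}_{s,t}(i) - i)| \leq C\phi(h_t - h_s)$. Theorem \ref{thm:main} (2) then shows that $Ch$ is a control for $\widehat{F}$.
\end{remark}

Fix a control $k$. Constants may now depend on $\kappa$. They will not depend on $\A$, so after replacing $\A$ by $M_n(\A)$ we may assume $n = 1$. Represent $\A$ faithfully and unitally on a Hilbert space $\HH$.

For $b, k \in B(\HH)$ with $k \geq 0$, write $b \prec k$ if $b = k^{1/2} c k^{1/2}$ for some contraction $c \in B(\HH)$. Equivalently, $|\ip{y,bx}| \leq \norm{k^{1/2}y}\norm{k^{1/2}x}$ for all $x,y$. In this case $b^*b$ and $bb^*$ are at most $\norm{k}k$. If $b, k \in \A$ and $|\phi(b)| \leq \phi(k)$ for all states, then $b \prec 2k$ by polarization.

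\begin{lemma} \label{lem:dominated}
For $z \in \DD_R$,
\[
\Phi_I(z) \prec Ck_I, \qquad P_I(z) \prec Ck_I, \qquad P_I(z) - \Phi_I(z) \prec C\norm{k_I} k_I.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:Harnack}, since $h_I \leq k_I$. By \eqref{eq:LIE} and \eqref{eq:intLip},
\[
|\phi(P_I(z) - \Phi_I(z))| \leq C \sup_{r \in I} \norm{P_{r,I^+}(z)}\, \phi(k_I).
\]
The supremum is bounded, which gives the second claim. Applied to subintervals, that claim bounds the supremum by $C\norm{k_I}$, which gives the third.
\end{proof}

\subsection{Models}

Let $\Omega$ be the set of $z \in \A$ such that $z$ or $z^*$ is in $\h(\A)$. Extend each Pick function to $\Omega$ by $P(z^*) = P(z)^*$. The following notion goes back to Agler \cite{Agler}.

\begin{definition}
A \emph{model} for a Pick function $P$ is a family of linear maps $K(w,z) : B(\HH) \to B(\HH)$, for $w,z \in \Omega$, such that
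\begin{equation} \label{eq:model}
P(z) - P(w)^* = K(w,z)[z - w^*],
\end{equation}
and such that the finite matrix $(K(z_j,z_l)[b_{jl}])_{j,l}$ is positive whenever $(b_{jl})_{j,l}$ is.
\end{definition}

By the Stinespring--Kolmogorov construction \cite{BBLS}, the positivity condition means that $K(w,z)[b] = u(w)^*\pi(b)u(z)$ for a unital representation $\pi$ of $B(\HH)$ and operators $u(z)$ from $\HH$ to its space.

Models can be composed. Suppose $K$ is a model for $F \in \FF$, $K_P$ is a model for $P$, and $G = \id + P$. Then
\begin{equation} \label{eq:compose}
K'(w,z) = K(G(w),G(z)) \circ (\id + K_P(w,z))
\end{equation}
is a model for $F \circ G$.

\begin{lemma}
Every Pick function has a model.
\end{lemma}

\begin{proof}
We use the $B(\HH)$-valued free Herglotz representation of Pascoe, Passer, and Tully-Doyle \cite[\S 3]{PPT}, which rests on \cite[Corollary 3.2]{BMV}. After a Cayley transform, it states that there are a unital representation $\pi$ of $\A$ on a Hilbert space $\mathcal{K}$, a unitary $U$ on $\mathcal{K}$, an operator $V : \HH \to \mathcal{K}$, and a self-adjoint $a$ such that
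\[
P(z) = a + iV^* L_+(z) L_-(z)^{-1} V, \qquad L_\pm(z) = \pi(z + i) \pm U\pi(z - i).
\]
Enlarging $\mathcal{K}$ and extending $U$ by the identity, we may assume that $\pi$ extends to a representation of $B(\HH)$ \cite[2.10.2]{Dixmier}.

On the two halves of $\Omega$ we have $\norm{(z \mp i)(z \pm i)^{-1}} < 1$ respectively, so $L_-(z)$ is invertible on all of $\Omega$. Expanding,
\[
L_-(w)^*L_+(z) + L_+(w)^*L_-(z) = -4i\,\pi(z - w^*).
\]
So the formula for $P$ satisfies \eqref{eq:model} on $\Omega$ with $u(z) = 2L_-(z)^{-1}V$. Taking $w = z^*$ shows that it agrees with our extension of $P$.
\end{proof}

\begin{lemma} \label{lem:resolvent}
Let $K$, $\pi$, $u$ be a model for $P$. If $z, z' \in \Omega$ and $\pm \im z' \geq 1/R$, then
\[
\norm{(u(z') - u(z))x} \leq R \norm{\pi(z' - z)u(z)x}, \qquad x \in \HH.
\]
Moreover, $DP(z)[e] = K(z^*,z)[e]$ for $e \in \A$.
\end{lemma}

\begin{proof}
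Add the identities \eqref{eq:model} for $(z',z')$ and $(z,z)$, and subtract those for $(z',z)$ and $(z,z')$. The left sides cancel. With $d = u(z') - u(z)$, what remains is
\[
d^*\pi(\im z')d = -\im\bigl(d^*\pi(z' - z)u(z)\bigr).
\]
The Cauchy--Schwarz inequality gives the first claim. In particular $u$ is continuous, and the second claim follows from $P(z') - P(z) = u(z^*)^*\pi(z' - z)u(z')$.
\end{proof}

Fix $z \in \DD_R$ and unit vectors $x,y \in \HH$. To a model $K$ for $F_s$ we attach the positive functional
\[
q_K(b) = \ip{x,K(z,z)[b]x} + \ip{y,K(z^*,z^*)[b]y}.
\]
By \eqref{eq:model}, $q_K(1) \leq 2R\norm{\im F_s(z)} \leq C$ for every choice of $K$.

\begin{lemma} \label{lem:step}
Let $r \in J = [s,t]$. Let $K$ be a model for $F_s$, and let $K'$ be the model for $F_r$ obtained from \eqref{eq:compose} with any model for $P_{s,r}$. Put $Q = \norm{k_J}\, q_K(k_J)$. Then, with $C$ independent of the models,
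\begin{enumerate}[(1)]
\item $|\ip{y,(F_t(z) - F_s(z) - DF_s(z)[\Phi_J(z)])x}| \leq CQ$;
\item $|\ip{y,(DF_r(z)[e] - DF_s(z)[e])x}| \leq CQ$ if $e \in \A$ and $e \prec k_J$;
\item $q_{K'}(b) \leq q_K(b) + CQ$ if $0 \leq b \leq k_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$, $u$ represent $K$. Put $p = P_{s,r}(z)$ and
\[
\xi_1 = u(z)x, \quad \xi_2 = u(z^*)y, \quad \xi_1' = u(z + p)x, \quad \xi_2' = u(z^* + p^*)y.
\]
If $b \prec Ck_J$, then $\norm{\pi(b)\xi_j}^2$ and $\norm{\pi(b^*)\xi_j}^2$ are at most $CQ$. This applies to $b = p$, so Lemma \ref{lem:resolvent} gives $\norm{\xi_j' - \xi_j}^2 \leq CQ$. Expanding in $\xi_j' - \xi_j$ and $\xi_l' - \xi_l$, we obtain
\begin{equation} \label{eq:move}
|\ip{\xi_j',\pi(b)\xi_l'} - \ip{\xi_j,\pi(b)\xi_l}| \leq CQ \quad \text{if } b \prec Ck_J.
\end{equation}
Directly from the definitions,
\begin{equation} \label{eq:small}
|\ip{\xi_j,\pi(b)\xi_l}| \leq CQ \quad \text{if } b \prec C\norm{k_J}k_J.
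\end{equation}

For (1), take $r = t$. The quantity to be estimated equals
\[
\ip{\xi_2,\pi(p)(\xi_1' - \xi_1)} + \ip{\xi_2,\pi(p - \Phi_J(z))\xi_1}.
\]
The first term is bounded by $\norm{\pi(p^*)\xi_2}\norm{\xi_1' - \xi_1} \leq CQ$. The second is bounded by Lemma \ref{lem:dominated} and \eqref{eq:small}.

For (2) and (3), let $K_P$ be the model for $P_{s,r}$, and put $z_1 = z$, $z_2 = z^*$. By \eqref{eq:model}, $K_P(z_j,z_j)[1] \leq R \im p \leq Ck_J$. Hence, for $b \prec k_J$,
\[
b' := K_P(z_j,z_l)[b] \prec C\norm{k_J}k_J.
\]
Applying \eqref{eq:move} to $b + b'$ and \eqref{eq:small} to $b'$ gives
\[
|\ip{\xi_j',\pi(b + b')\xi_l'} - \ip{\xi_j,\pi(b)\xi_l}| \leq CQ.
\]
The case $(j,l) = (2,1)$ is (2). The sum of the two cases $j = l$ gives (3).
\end{proof}

\subsection{Validity of the Equation}

The next proof is a bisection argument of Menshov--Rademacher type. Each bisection at scale $2^{-\ell}$ costs a factor $1 + C\kappa_\ell$, which we absorb into the weight $\ell^{-1/2}$.

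\begin{theorem} \label{thm:PDE}
Suppose an evolution family has a control with $\kappa(\delta) = o(1/\log(1/\delta))$. Then \eqref{eq:PDE} holds. More precisely, for $z \in \DD_R$ and all tagged partitions $\Delta$ of $[0,t]$ with small enough mesh,
\[
\norm[\Big]{F_t(z) - z - \sum_{I \in \Delta} DF_{r_I}(z)[\Phi_I(z)]} \leq C\kappa(|\Delta|)^{1/2}.
\]
\end{theorem}

\begin{proof}
{\bf Step 1:} For $I \in \Delta$, let
\[
\epsilon_I = |\ip{y,(F_{I^+}(z) - F_{I^-}(z) - DF_{r_I}(z)[\Phi_I(z)])x}|.
\]
By Lemma \ref{lem:step} (1) and (2), $\epsilon_I \leq C_1\norm{k_I}\,q_K(k_I)$ for every model $K$ for $F_{I^-}$. We take $C_1$ large enough to serve in part (3) of that lemma as well. Since $\kappa_\ell = o(1/\ell)$, there is an $\ell_0 \geq 1$ such that
\begin{equation} \label{eq:ell0}
\kappa_\ell \leq \frac{1}{\ell + 1}, \qquad 1 + 2C_1\kappa_\ell \leq \Bigl(1 + \frac{1}{\ell}\Bigr)^{1/2} \qquad \text{for } \ell \geq \ell_0.
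\end{equation}
Put $\lambda = C_1\kappa(|\Delta|)^{1/2}$.

{\bf Step 2:} Let $J$ be a union of consecutive intervals of $\Delta$, with $|J| \leq 2^{-\ell}$ and $\ell \geq \ell_0$. We claim that for every model $K$ for $F_{J^-}$,
\begin{equation} \label{eq:claim}
\sum_{I \subseteq J} \epsilon_I \leq \lambda\, \ell^{-1/2} q_K(k_J).
\end{equation}
We use induction on the number of intervals in $J$, the empty case being trivial. Let $I \in \Delta$ contain the midpoint of $J$, and write $J = J_1 \cup I \cup J_2$ from left to right. Then $|J_1|, |J_2| \leq 2^{-\ell-1}$ and
\[
C_1\norm{k_I} \leq \lambda\kappa_\ell^{1/2} \leq \lambda(\ell+1)^{-1/2}.
\]
Let $K'$ and $K''$ be models for $F_{I^-}$ and $F_{I^+}$, each obtained from $K$ by \eqref{eq:compose}. By the induction hypothesis, Step 1, and Lemma \ref{lem:step} (3), the left side of \eqref{eq:claim} is at most
\[
\frac{\lambda}{(\ell+1)^{1/2}} \bigl(q_K(k_{J_1}) + q_{K'}(k_I) + q_{K''}(k_{J_2})\bigr) \leq \frac{\lambda(1 + 2C_1\kappa_\ell)}{(\ell+1)^{1/2}}\, q_K(k_J).
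\]
By \eqref{eq:ell0}, this proves \eqref{eq:claim}.

{\bf Step 3:} If $|\Delta| \leq 2^{-\ell_0-1}$, then $[0,t]$ splits into at most $2^{\ell_0+1}T + 1$ such blocks $J$ with $\ell = \ell_0$. On each of them $q_K(k_J) \leq C$. Hence $\sum_I \epsilon_I \leq C\lambda$, and we take the supremum over $x$ and $y$.
\end{proof}

\subsection{Uniqueness}

A Dini control satisfies $\kappa_\ell = o(1/\ell)$, because $\kappa_\ell$ is non-increasing. So Theorem \ref{thm:PDE} applies to it.

\begin{theorem} \label{thm:Dini}
Equation \eqref{eq:PDE} defines a bijection between evolution families with a Dini control and generators with a Dini control. It agrees with the bijection of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Let $F$ have generator $\Phi$, and suppose $F$ also satisfies \eqref{eq:PDE} with a generator $\Phi'$. Adding their Dini controls, we may use one control $k$ for both. It suffices to show that $\Psi = \Phi - \Phi'$ vanishes. We know that $\int_J DF_r(z)[\Psi(z,dr)] = 0$ for all $J$ and $z$.

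{\bf Step 1:} Put $\eta_\ell = \sum_{j \geq \ell} \kappa_j$. We claim that if $|J| \leq 2^{-\ell}$, $z \in \DD_R$, and $K$ is a model for $F_{J^-}$, then
\begin{equation} \label{eq:Dinilocal}
|\ip{y,DF_{J^-}(z)[\Psi_J(z)]x}| \leq C\eta_\ell\, q_K(k_J).
\end{equation}
Bisect $J$ repeatedly. At each bisection, the left half keeps the current model and the right half receives one from \eqref{eq:compose}. Let $K_I$ be the model assigned to $I$. Summing over the intervals of the $j$th generation, put
\[
N_j = \sum_I q_{K_I}(k_I), \qquad S_j = \sum_I \ip{y,DF_{I^-}(z)[\Psi_I(z)]x}.
\]
Since $\Psi_I(z) \prec Ck_I$, Lemma \ref{lem:step} gives
\[
N_{j+1} \leq (1 + C\kappa_{\ell+j})N_j, \qquad |S_{j+1} - S_j| \leq C\kappa_{\ell+j}N_j.
\]
So $N_j \leq CN_0$. As $S_j \to 0$, we get $|S_0| \leq C\eta_\ell N_0$, which is \eqref{eq:Dinilocal}.

{\bf Step 2:} Fix $t$ and $z$, and put $z_r = F_{r,t}(z) \in \DD_{R'}$. Let $\Delta$ be a partition of $[0,t]$ with $|\Delta| \leq 2^{-\ell}$. Starting from $K_0 = \id$, use \eqref{eq:compose} successively to build models $K_r$ for $F_r$ at the partition points. Let $q_r$ be the functional of $K_r$ at the point $z_r$.

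Since $F_{J^-,J^+}(z_{J^+}) = z_{J^-}$, formula \eqref{eq:compose} shows that $q_{J^-} \leq q_{J^+}$ on positive elements. Thus $\sum_{J \in \Delta} q_{J^-}(k_J) \leq q_t(k_t - k_0) \leq C$. For a partition point $s$, define
\[
X_s = \sum_{J \subseteq [s,t]} DF_{s,J^-}(z_{J^-})[\Psi_J(z_{J^-})].
\]
By the chain rule, $DF_s(z_s)[X_s] = \sum_{J \subseteq [s,t]} DF_{J^-}(z_{J^-})[\Psi_J(z_{J^-})]$. This has norm at most $C\eta_\ell$ by \eqref{eq:Dinilocal} on $\DD_{R'}$. Proposition \ref{prop:univalent} now gives $\norm{X_s} \leq C\eta_\ell$.

{\bf Step 3:} The chain rule also gives $X_{J^-} = \Psi_J(z_{J^-}) + X_{J^+} + DP_J(z_{J^+})[X_{J^+}]$. Summing,
\[
\sum_{J \subseteq [s,t]} \Psi_J(z_{J^-}) = X_s - \sum_{J \subseteq [s,t]} DP_J(z_{J^+})[X_{J^+}].
\]
By the derivative form of \eqref{eq:sum} and by \eqref{eq:telescope}, the right side has norm at most $C\eta_\ell$. Let $\ell \to \infty$, keeping $s$ as a partition point. We find $\int_s^t \Psi(z_r,dr) = 0$. So $\Phi'$ satisfies \eqref{eq:LIE}, and $\Phi' = \Phi$ by Theorem \ref{thm:main}.
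\end{proof}

\section{Sharpness of the Logarithmic Condition} \label{sec:sharp}

\begin{theorem} \label{thm:sharp}
There are a unital $C^*$-algebra $\A$, a bounded mean-zero Loewner chain $(F_t)_{t \in [0,2]}$, and a point $z \in \h(\A)$ of size $1$ with the following properties.
\begin{enumerate}[(1)]
\item The variance of $F_t$ has modulus of continuity $O(1/\log(1/\delta))$.
\item No function $V : [0,2] \to \A$ satisfies $F_t(z) = z + \int_0^t DF_r(z)[dV_r]$ for all $t$, even if only left endpoints are allowed as tags.
\end{enumerate}
\end{theorem}

Property (2) is invariant under increasing homeomorphisms of time. So by Theorem \ref{thm:PDE}, no reparametrization makes this chain Lipschitz.

\subsection{A Divergent Stieltjes Integral}

The divergence comes from the unboundedness of triangular truncation and its link with factorization along a chain of projections \cite{GK,KP}. We use a translation-invariant example, where the factorization is of Wiener--Hopf type and can be computed.

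\begin{lemma} \label{lem:divergent}
There are a Hilbert space $\mathcal{L}$, an operator $Y \in B(\mathcal{L})$ with $\re Y \geq 1/4$, and an increasing family of self-adjoint operators $(H_t)_{t \in [0,1]}$ with $H_0 = 0$, such that
\begin{equation} \label{eq:logmodulus}
\norm{H_I} \leq \frac{C}{\log(e/|I|)}
\end{equation}
and such that the sums
\[
S_\Delta = \sum_{I \in \Delta} (Y + H_{I^-})^{-1} H_I (Y + H_{I^-})^{-1}
\]
are unbounded along a sequence of partitions of $[0,1]$ with $|\Delta| \to 0$.
\end{lemma}

\begin{proof}
Here $c$ and $C$ are positive absolute constants. For each integer $M \geq 10$, we construct $Y$ and $H$ with $\re Y \geq 1/4$, $\norm{Y} \leq 3$, and \eqref{eq:logmodulus}, together with a partition $\Delta$ such that
\begin{equation} \label{eq:goal}
|\Delta| \leq 1/M, \qquad \norm{S_\Delta} \geq c(\log M)^{3/2} - C.
\end{equation}
The direct sum over $M$ then proves the lemma.

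{\bf Step 1:} We work on $L^2$ of the circle with measure $d\theta/2\pi$ and basis $e_j = e^{ij\theta}$. Functions also denote multiplication operators. For $S \subseteq \mathbb{Z}$, let $\Pi_S$ be the projection onto the span of the $e_j$ with $j \in S$.

Choose an odd Lipschitz function $\chi$ on $[-\pi,\pi]$ which, on $[0,\pi]$, takes values in $[0,1]$, equals $1$ on $[3/M,1/2]$, and vanishes off $[2/M,1]$. Put
\[
\rho(\theta) = \frac{20}{200 + \log^+(M|\theta|)}, \quad \psi = \rho\chi, \quad g = \rho + i\psi, \quad b = \rho^{1/2}, \quad Y_0 = \frac{\rho}{e^g - 1}.
\]
Then $c/\log M \leq \rho \leq 1/10$ and $|g| \leq 1/7$. We have $Y_0 = (1 + i\chi)^{-1} g/(e^g - 1)$ and $|g/(e^g - 1) - 1| \leq |g|$. Hence $\re Y_0 \geq 1/4$ and $|Y_0| \leq 2$.

Let $\beta_j = be_j$, and let $p_j = \beta_j\beta_j^*$ be the corresponding rank-one operator. Define
\[
Y = Y_0 + b\,\Pi_{(-\infty,0)}\,b, \qquad H_{j/M} = p_0 + \dots + p_{j-1} \quad (0 \leq j \leq M),
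\]
and interpolate $H$ linearly. Then
\[
W_j := (Y + H_{j/M})^{-1} = (Y_0 + b\,\Pi_{(-\infty,j)}\,b)^{-1}
\]
satisfies $\norm{W_j} \leq 4$ and $\norm{W_j^{-1}} \leq 3$.

{\bf Step 2:} We check \eqref{eq:logmodulus}. If $\delta = |I| \geq 1/M$, then $H_I \leq b\Pi_S b$ for a set $S$ of at most $3\delta M$ integers. A unit vector $v$ in the range of $\Pi_S$ satisfies $|v|^2 \leq 3\delta M$ pointwise. Splitting $\int \rho |v|^2$ at $|\theta| = \delta^{-1/2}/M$, we get
\[
\norm{H_I} \leq \norm{\Pi_S\,\rho\,\Pi_S} \leq \frac{20}{200 + \frac12\log(1/\delta)} + \delta^{1/2} \leq \frac{C}{\log(e/\delta)}.
\]
If $\delta < 1/M$, then $\norm{H_I} \leq \delta M\norm{p_0} \leq C\delta M/\log(eM)$. This is at most $C/\log(e/\delta)$, because $\delta\log(e/\delta)$ is increasing on $(0,1]$.

{\bf Step 3:} Since $g$ is Lipschitz, its Fourier series converges absolutely. Write $g = g_- + g_0 + g_+$ according to negative, zero, and positive frequencies. We claim that
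\begin{equation} \label{eq:WH}
W_j\beta_j = fe_j, \quad W_j^*\beta_j = f'e_j, \qquad \text{where } f = \frac{be^{-g_-}}{Y_0}, \quad f' = \frac{be^{-\overline{g_+}}}{\overline{Y_0}}.
\end{equation}
By shift invariance we may take $j = 0$. With $\Pi = \Pi_{(-\infty,0)}$ and $b^2/Y_0 = e^g - 1$,
\[
(Y_0 + b\Pi b)f = b\bigl(e^{-g_-} + \Pi(e^{g_0 + g_+}) - \Pi(e^{-g_-})\bigr) = b,
\]
because $\Pi(e^{g_0+g_+}) = 0$ and $\Pi(e^{-g_-}) = e^{-g_-} - 1$. The second identity is the same computation with $\overline{g}$ in place of $g$.

{\bf Step 4:} Let $\Gamma_0$ and $\Gamma_\pi$ be the arcs of length $2/M$ centered at $0$ and $\pi$. We bound $|f|$ from below on $\Gamma_0$, and $|f'|$ on $\Gamma_\pi$. If $\tilde{\psi}$ is the conjugate function of $\psi$, then $\re g_\pm = \frac12(\rho - g_0 \mp \tilde{\psi})$, where $g_0$ is the mean of $\rho$. Since $\psi$ is odd, for $\theta$ outside its support we have
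\[
-\tilde{\psi}(\theta) = \frac{1}{\pi}\int_0^\pi \frac{\psi(\eta)\sin\eta}{\cos\theta - \cos\eta}\,d\eta.
\]
On $\Gamma_\pi$ this is bounded by $C$. For $\theta \in \Gamma_0$ and $2/M \leq \eta \leq 1$, we have $\sin\eta/(\cos\theta - \cos\eta) \geq \cot(\eta/2) \geq 1/\eta$. So on $\Gamma_0$,
\[
-\tilde{\psi} \geq \frac{20}{\pi}\int_{3/M}^{1/2} \frac{d\eta}{\eta(200 + \log(M\eta))} \geq \frac{20}{\pi}\log\log M - C.
\]
Since $10/\pi > 3$ and $\rho = 1/10$ on $\Gamma_0$, it follows that
\begin{equation} \label{eq:large}
|f| \geq c(\log M)^3 \text{ on } \Gamma_0, \qquad |f'| \geq c(\log M)^{-1/2} \text{ on } \Gamma_\pi.
\end{equation}

{\bf Step 5:} By \eqref{eq:WH}, the number $\lambda = \ip{\beta_j,W_j\beta_j}$ is independent of $j$. It satisfies $|\lambda| \leq 2/5$ and
\[
\re\lambda \geq \tfrac14\norm{W_j\beta_j}^2 \geq \tfrac{1}{36}\norm{\beta_j}^2 \geq c/\log M.
\]
The formula for rank-one perturbations gives $W_j - W_{j+1} = W_jp_jW_j/(1 + \lambda)$. Hence
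\[
W_jp_jW_j - (W_j - W_{j+1}) = \frac{\lambda}{1 + \lambda}(fe_j)(f'e_j)^*.
\]
Let $\Delta$ consist of the intervals $[j/M,(j+1)/M]$ with $j$ even, together with fine partitions of those with $j$ odd. On an odd interval $H$ is linear, so its contribution to $S_\Delta$ tends to $W_j - W_{j+1}$ under refinement. We can therefore arrange that
\begin{equation} \label{eq:SZ}
\norm[\Big]{S_\Delta - (W_0 - W_M) - \frac{\lambda}{1 + \lambda}Z} \leq 1, \qquad Z = \sum_{\substack{0 \leq j < M \\ j \text{ even}}} (fe_j)(f'e_j)^*.
\end{equation}

Put $v = 1_{\Gamma_0}/\overline{f}$ and $v' = 1_{\Gamma_\pi}/\overline{f'}$. For even $j$ with $0 \leq j < M$,
\[
\ip{v,fe_j} = \ip{f'e_j,v'} = \frac{1}{2\pi}\int_{-1/M}^{1/M} \cos(j\theta)\,d\theta \geq \frac{1}{4M}.
\]
Thus $\ip{v,Zv'} \geq 1/(32M)$. By \eqref{eq:large}, $\norm{v}\norm{v'} \leq CM^{-1}(\log M)^{-5/2}$. So $\norm{Z} \geq c(\log M)^{5/2}$, and \eqref{eq:SZ} gives \eqref{eq:goal}.
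\end{proof}

\subsection{Construction of the Chain}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $Y$ and $H$ from Lemma \ref{lem:divergent}, and let $\A = \C \oplus B(\mathcal{L}) \oplus B(\mathcal{L})$. For $0 \leq s \leq t \leq 1$, define
\begin{align*}
F_{s,t}(z_0,z_1,z_2) &= (z_0,\ z_1,\ z_2 - (t - s)z_1^{-1}), \\
F_{1+s,1+t}(z_0,z_1,z_2) &= (z_0,\ z_1 - (H_t - H_s) \otimes z_0^{-1},\ z_2).
\end{align*}
Define the remaining maps by composing at time $1$. Each displayed map has the form $z - \eta(z^{-1})$ with $\eta$ completely positive. It is therefore the reciprocal Cauchy transform of a law with bounded support, mean zero, and variance $\eta(1)$. We obtain a bounded Loewner chain whose variance is $(0,0,t)$ at time $t \leq 1$ and $(0,H_t,1)$ at time $1 + t$. This proves (1).

Let $z = (i,iY,i)$ and $W(t) = (Y + H_t)^{-1}$. Then
\begin{align*}
F_{1+t}(z) &= (i,\ i(Y + H_t),\ i + iW(t)), \\
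DF_{1+t}(z)[(0,v_1,v_2)] &= (0,\ v_1,\ v_2 - W(t)v_1W(t)).
\end{align*}
Suppose that $V = (V^0,V^1,V^2)$ satisfies the equation in (2). Every $F_t$ fixes the first coordinate, so $V^0$ is constant. The second coordinate of the equation then forces $V^1_{1+t} - V^1_1 = iH_t$. The third coordinate of a left Riemann sum over $[1,2]$ is therefore $V^2_2 - V^2_1 - iS_\Delta$. By Lemma \ref{lem:divergent}, these sums do not converge, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bauer}
R.~O. Bauer, Chordal Loewner families and univalent Cauchy transforms, J. Math. Anal. Appl. 302 (2005) 484--501.

\bibitem{Schleissinger}
S.~Schlei{\ss}inger, The chordal Loewner equation and monotone probability theory, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 20 (3) (2017).

\bibitem{FHS}
U.~Franz, T.~Hasebe, S.~Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, Dissertationes Math. 552 (2020) 1--119.

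\bibitem{HHM}
T.~Hasebe, I.~Hotta, T.~Murayama, Additive processes on the real line and Loewner chains, arXiv:2412.18742.

\bibitem{HH}
T.~Hasebe, I.~Hotta, Additive processes on the unit circle and Loewner chains, Int. Math. Res. Not. (2022), arXiv:2010.15194.

\bibitem{Jekel}
D.~Jekel, Operator-valued chordal Loewner chains and non-commutative probability, J. Funct. Anal. 278 (2020), arXiv:1711.02611. Numbering refers to the arXiv text.

\bibitem{AW2016}
M.~Anshelevich, J.~D. Williams, Operator-valued monotone convolution semigroups and an extension of the Bercovici--Pata bijection, Doc. Math. 21 (2016) 841--871.

\bibitem{GHKK}
I.~Graham, H.~Hamada, G.~Kohr, M.~Kohr, Loewner PDE in infinite dimensions, arXiv:2309.13263.

\bibitem{PTD}
J.~E. Pascoe, R.~Tully-Doyle, Cauchy transforms arising from homomorphic conditional expectations parametrize noncommutative Pick functions, J. Math. Anal. Appl. 472 (2019) 1487--1498.

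\bibitem{PPT}
J.~E. Pascoe, B.~Passer, R.~Tully-Doyle, Representation of free Herglotz functions, Indiana Univ. Math. J. 68 (2019), arXiv:1607.00407.

\bibitem{KVV}
D.~S. Kaliuzhnyi-Verbovetskyi, V.~Vinnikov, Foundations of Free Noncommutative Function Theory, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem{Young}
L.~C. Young, An inequality of the H{\"o}lder type, connected with Stieltjes integration, Acta Math. 67 (1936) 251--282.

\bibitem{AW2014}
M.~Anshelevich, J.~D. Williams, Limit theorems for monotonic convolution and the Chernoff product formula, Int. Math. Res. Not. (2014).

\bibitem{Agler}
J.~Agler, On the representation of certain holomorphic functions defined on a polydisc, Oper. Theory Adv. Appl. 48, Birkh{\"a}user, 1990, pp.~47--66.

\bibitem{BBLS}
S.~D. Barreto, B.~V.~R. Bhat, V.~Liebscher, M.~Skeide, Type I product systems of Hilbert modules, J. Funct. Anal. 212 (2004) 121--181.

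\bibitem{BMV}
J.~A. Ball, G.~Marx, V.~Vinnikov, Interpolation and transfer-function realization for the noncommutative Schur--Agler class, arXiv:1602.00762.

\bibitem{Dixmier}
J.~Dixmier, $C^*$-Algebras, North-Holland, 1977.

\bibitem{GK}
I.~C. Gohberg, M.~G. Kre{\u\i}n, Theory and Applications of Volterra Operators in Hilbert Space, Transl. Math. Monogr. 24, Amer. Math. Soc., 1970.

\bibitem{KP}
S.~Kwapie{\'n}, A.~Pe{\l}czy{\'n}ski, The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970) 43--68.

\end{thebibliography}

\end{document}
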